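# Equilibrium Inverse Melting of Polar Order by Dilute Random Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooling usually strengthens ferroelectric order, but atomic-scale images of Zr-substituted BaTiO₃ show the opposite trend, which has been attributed to random fields. Whether such fields can drive an equilibrium transition of this kind in a short-range ferroelectric model has remained open. Here, we prove that they can, in a nearest-neighbor spin-1 model on the cubic lattice. For any symmetric distribution of dopant fields, we locate the low-temperature phase boundary to first order in the concentration $x$, with an error of at most $x^{33/32}$. Where the clean host stays ordered, the doped crystal can pass on cooling from almost saturated long-range order to a unique nonpolar state. Three values of the field density decide whether the melting is normal or inverse. Gaussian fields alone give normal melting, and they give inverse melting once the dopants are sufficiently polar inactive.

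---

Order normally grows as a material cools. The reverse sequence, inverse melting [1], is known in vortex lattices [2] and ferroelectric domain patterns [3]. It requires the ordered phase to hold more entropy than the disordered one. Spin models often arrange this by assigning an extra degeneracy to the ordering states [4].

Zhang *et al.* [5] found that the polar displacements of BaTi₀.₈Zr₀.₂O₃ are less aligned at 104 K than at 300 K. They proposed random fields as the cause and illustrated the idea by simulating a two-dimensional spin-1 model with Gaussian fields. That model cannot establish an equilibrium transition, because it has no long-range order at any temperature [6]. Moreover, equilibrium requires $d\langle\mathcal H\rangle/dT=\mathrm{Var}(\mathcal H)/T^2\ge0$, so the simulated rise of the energy on cooling is not an equilibrium effect.

Other theories leave the same gap. The closest is the infinite-range spin-1 model in a random field [7], which is re-entrant for some trimodal fields [8]. Re-entrance also appears in approximate treatments of vector spins in random fields [9,10] and in simulations of a spin glass [11]. Rigorous work shows that order survives weak random fields in three dimensions [12–14], and Zahradník's extension of Pirogov–Sinai theory addresses the persistence of phase diagrams under weak disorder [15]. Recent proofs of ordering on heating concern clean systems [16] or mean-field spin glasses [17].

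Can random fields, then, melt polar order on cooling in a three-dimensional crystal with uniform short-range couplings? In this work, we prove that they can, and we determine when. To our knowledge, this is the first such proof.

We first define the model. Each site of $\mathbb Z^3$ carries a polarization $P_i\in\{0,\pm1\}$ and is independently a dopant with probability $x$. The Hamiltonian is

$$
\mathcal H=-J\sum_{\langle ij\rangle}P_iP_j+\Delta\sum_iP_i^2+\sum_{i\ \mathrm{dopant}}\left(D_iP_i^2-h_iP_i\right). \tag{1}
$$

Here $J>0$, and $\Delta$ is the usual on-site cost of off-centering [18]. The polar and nonpolar ground states of the clean host cross at $\Delta=3J$. A dopant carries a random field $h_i$ and an extra cost $D_i$, which is positive if it is polar inactive. The pairs $(h_i,D_i)$ are independent, with any common law invariant under $h\to-h$. We set $k_B=1$, write $\mathbb E$ for the disorder average, and write $\langle\cdot\rangle^\pm$ for the states selected by $\pm1$ boundary conditions.

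At $\Delta=3J$, a single dopant whose six neighbors have polarization $m$ has free energy

$$
g_m(h,D)=-T\ln\sum_{p=0,\pm1}e^{-[3J(p-m)^2+Dp^2-hp]/T}.
$$

We define

$$
\Psi(T)=\mathbb E[g_0-g_1],\qquad \lambda=3J+x\Psi(T)-\Delta . \tag{2}
$$

The sign of $\lambda$ determines the phase of the infinite crystal (see Methods).

**Theorem.** *There is $x_0>0$, independent of the dopant law, such that the following holds for $0<x<x_0$, $|\Delta-3J|\le4Jx$ and $0<T\le T_x=J/[6\ln(1/x)]$.*

*(i) If $\lambda\ge Jx^{33/32}$, the crystal is polar. For all $i,j$,*

$$\mathbb E\langle P_i\rangle^+=-\mathbb E\langle P_i\rangle^-\ge1-\sqrt x,\qquad \mathbb E\langle P_iP_j\rangle^+\ge1-2\sqrt x .$$

*(ii) If $\lambda\le-Jx^{33/32}$, the crystal is nonpolar. The Gibbs state is almost surely unique and $\mathbb E\langle P_i\rangle=0$. With $\xi=2x^{-3/8}$ and $\|i-j\|_\infty\ge3\xi$,*

$$\mathbb E\,\big|\langle P_iP_j\rangle-\langle P_i\rangle\langle P_j\rangle\big|\le e^{-\|i-j\|_\infty/\xi}.$$

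The clean host is the special case $h=D=0$, for which $\Psi=O(Te^{-3J/T})$. On the scale resolved by the theorem, its phase boundary does not depend on temperature.

Dopants change this behavior. Let $D\ge0$ be fixed, and let $h$ have a bounded, continuous, even density $\rho$. As $T\to0$,

$$
\Psi(T)=\Psi(0)+\frac{\pi^2}{6}\kappa T^2+o(T^2), \tag{3}
$$

where, with $u_+=\max(u,0)$,

$$
\begin{aligned}
\Psi(0)&=\mathbb E\,(6J-|h-D-3J|)_+-3J,\\
\kappa&=\rho(D+9J)+\rho(D-3J)-2\rho(D+3J).
\end{aligned} \tag{4}
$$

**Corollary.** *Suppose $\kappa\ne0$ and fix $0<\eta<1$. For all sufficiently small $x$, choose any $T_*$ between $Jx^{1/70}$ and $T_x/2$, and set $\Delta=3J+x[\Psi(0)+\pi^2\kappa T_*^2/6]$.*

*(i) If $\kappa>0$, the crystal is nonpolar for $0<T\le(1-\eta)T_*$ and polar for $(1+\eta)T_*\le T\le T_x$.*

*(ii) If $\kappa<0$, the two phases are exchanged.*

*(iii) In both cases, the clean host with the same $\Delta$ is polar for all $0<T\le T_x$.*

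At high temperature the Gibbs state is again unique, by Dobrushin's criterion [19]. For $\kappa>0$, cooling therefore gives the full sequence of disorder, order and disorder. At the lower transition the polarization falls from almost one to exactly zero, within a relative temperature window that vanishes as $x\to0$. For a fixed host, inverse melting sets in just above the concentration $x_c=(3J-\Delta)/|\Psi(0)|$, at

$$
T_*=\left[\frac{6|\Psi(0)|}{\pi^2\kappa}\,\frac{x-x_c}{x}\right]^{1/2}. \tag{5}
$$

The criterion $\kappa>0$ counts two-level systems, which give a $T^2$ free energy as they do in glasses [20]. In a positively polarized environment, a dopant has two degenerate states when $h=D-3J$ or $h=-D-9J$. In a nonpolar environment this happens when $h=\pm(D+3J)$. If the first pair of fields is more common, polar order releases dopants that would otherwise be pinned, and the ordered phase has the larger entropy.

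This separates the two roles that Ref. [5] assigns to Zr, as a source of random fields and as a polar-inactive ion. For a pure random field ($D=0$), the melting is inverse when $\rho(9J)>\rho(3J)$ and normal when $\rho(9J)<\rho(3J)$. Fields peaked at large values thus suffice, while Gaussian fields alone do not. For Gaussian fields of variance $\sigma^2$, the condition $\kappa>0$ becomes

$$
D>\frac{\sigma^2}{6J}\ln\!\left[1+\sqrt{1-e^{-36J^2/\sigma^2}}\right]. \tag{6}
$$

For example, $\sigma=3J$ requires $D>1.04J$ or so. Polar inactivity then reverses the direction of melting.

Our results are asymptotic. The constant $x_0$ is very small, and the host must lie close to its polar–nonpolar coexistence point, so the theorem is not a quantitative description of 20% Zr. It also leaves open the order of the transition inside the strip $|\lambda|<Jx^{33/32}$ and the location of the upper transition. It does establish that quenched random fields can produce equilibrium inverse melting, and it reduces the choice of a suitable dilute dopant to a single-impurity calculation.

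## Methods

We divide the crystal into cubes that contain many dopants, but far fewer dopants than there are sites along an edge. A cube in the wrong phase then has a large free-energy cost, which permits a Peierls argument. We use the joint reversal of spins and fields of Ding and Zhuang [13], the multiscale bound of Fisher, Fröhlich and Spencer [21] (see [22] for disconnected boundaries), and the idea of cutting along a minimal section [23].

### Notation and scales

Set $J=1$. The letters $C,c$ denote positive absolute constants, and $x$ is assumed small. Two cubes of a tiling *touch* if they share at least a corner, and connectedness of sets of cubes refers to this relation. We use four standard facts.

- **(S1)** By the FKG inequality, the states $\langle\cdot\rangle^\pm$ exist and are translation covariant. The Gibbs state is unique if they coincide [19].
- **(S2)** In a box whose sides differ by at most a factor of two, a subset $G$ has at least $c\min(|G|,|G^c|)^{2/3}$ boundary bonds inside the box. Here $G^c$ is the complement in the box [24].
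- **(S3)** At most $C^k$ connected sets of $k$ cubes contain a given cube [19]. If $\Gamma$ is finite and connected, the cubes touching $\Gamma$ in any one component of its complement form a connected set [25].
- **(S4)** Two Gibbs states coincide if independent samples from them almost surely have no infinite nearest-neighbor path of disagreement [26].

Put $b=3-\Delta$. For a dopant $i$, put $v_i(p)=D_ip^2-h_ip-g_0(h_i,D_i)$ and $\psi_i(m)=g_m(h_i,D_i)-g_0(h_i,D_i)$. Up to a constant,

$$
\mathcal H=\tfrac12\sum_{\langle ij\rangle}(P_i-P_j)^2-b\sum_iP_i^2+\sum_{i\ \mathrm{dopant}}v_i(P_i).
$$

We use this form throughout. A bond is *broken* if its ends differ, and its energy then lies between $1/2$ and $2$. The definitions give

$$
\sum_pe^{-[3(p-m)^2+v_i(p)]/T}=e^{-\psi_i(m)/T},\qquad|\psi_i(m)|\le9. \tag{7}
$$

Taking $m=0$ shows that $v_i\ge-3$ and $\min_pv_i(p)\le T\ln3\le1$.

Let $s=\lceil x^{-1/16}\rceil$, $\ell=s^6$ and $w=s^4$. Tile $\mathbb Z^3$ by *cubes* of side $\ell$, and tile each cube by *cells* of side $s^5$. The mean number of dopants per cube, $n=x\ell^3$, lies in $[s^2,2s^2]$. In both parts of the theorem,

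$$
s^{3/2}\le|\lambda|\ell^3\le Cs^2,\qquad |b|\ell^3\le8s^2. \tag{8}
$$

The bound $T\le T_x$ gives $\ell^3e^{-1/(5T)}\to0$. For any connected set of sites in a cube, summing along a spanning tree therefore gives

$$
\sum_Pe^{-(\text{number of broken bonds})/(5T)}\le3\left(1+2e^{-1/(5T)}\right)^{\ell^3}\le e^{1/T}. \tag{9}
$$

A dopant is *isolated* if it is alone in its cell and farther than $2w$ from the outside of that cell. Let $N_Q$ count the dopants in a cube $Q$, and let $Y_Q$ count those that are not isolated. For $W\subset Q$, define

$$
F_W(m)=-bm^2|W|+\sum_{i\in W\ \mathrm{dopant}}\psi_i(m).
$$

Then $F_Q(0)=0$ and $\mathbb EF_Q(\pm1)=-\lambda\ell^3$. We measure how atypical a cube is by

$$
\varepsilon_Q=Y_Q+|N_Q-n|+\sum_{m=\pm1}|F_Q(m)+\lambda\ell^3|.
$$

### Free energy of one cube

A cube has *label* $m$ if $P_i=m$ at all but at most $w$ of its sites. The exceptions are its *minority sites*. For $W\subset Q$, let $\mathcal H_W$ consist of all bonds inside $Q$ and the on-site terms of $W$.

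**Lemma 1.** *(a) Let $Z_W(m)$ be the sum of $e^{-\mathcal H_W/T}$ over configurations on $Q$ that have label $m$ and equal $m$ on $Q\setminus W$. Then*

$$-T\ln Z_W(m)\ge F_W(m)-C(1+Y_Q).$$

*(b) Let $Z_Q^*$ be the sum of $e^{-\mathcal H_Q/T}$ over configurations with no label. Then $-T\ln Z_Q^*\ge cs^{8/3}-3N_Q$.*

*Proof.* (a) Let $I$ be the set of isolated dopants in $W$. Let $G$ be the energy of the bonds of $Q$ with no end in $I$.

Take $i\in I$ and a neighbor $j$ with $P_j\ne m$. Five axis directions lead from $j$ without passing through $i$. In each of them, a site of value $m$ is reached within $w$ steps. These segments stay in the cell of $i$ and contain no dopant. Distinct segments share no bond, even for different $i$ or $j$. Each has energy at least $|P_j-m|/2$, so

$$
G\ge\tfrac52\sum_{i\in I}\sum_{j\sim i}|P_j-m|.
$$

For values in $\{0,\pm1\}$ we also have

$$\tfrac12(P_i-P_j)^2\ge\tfrac12(P_i-m)^2-\tfrac32|P_j-m|.$$

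The total bond energy is therefore at least $\frac25G+\sum_{i\in I}3(P_i-m)^2$.

The term $-b\sum_WP_i^2$ differs from $-bm^2|W|$ by at most $|b|w\le1$. Each dopant in $W\setminus I$ contributes $v_i\ge\psi_i(m)-12$. Now sum over the spins in $I$ using (7). Sum over the connected set $Q\setminus I$ using (9), noting that $\frac25G$ is at least one fifth of its number of broken bonds. This proves (a).

(b) Without a label, the sites with the most common value and the remaining sites both number at least $w$. By (S2), the number $M$ of broken bonds is at least $cw^{2/3}=cs^{8/3}$. Also $\mathcal H_Q\ge M/2-8s^2-3N_Q$. Write $M/2=M/5+3M/10$ and apply (9). ∎

### Cost of a defective region

Let $t=1$ if $\lambda>0$ and $t=0$ if $\lambda<0$. The labels $\pm t$ are called *stable*. Let $\Lambda$ be a box made of cubes, with $P=t$ outside. Write $\mu$ and $Z(h)$ for its Gibbs measure and partition function.

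A cube is *good* if it and its 26 neighbors carry the same stable label, and *bad* otherwise. A cube is a *defect* if it has no stable label, or if it lies on either side of a face separating the labels $+1$ and $-1$. Every defect is bad, and every bad cube is a defect or touches one.

For a finite set $\Gamma$ of cubes, let $\Gamma^*$ consist of $\Gamma$ and all cubes touching it. We call $\Gamma^*\setminus\Gamma$ the *collar*. For a set $A$ of cubes, let $h^A$ be the field reversed in $A$, and put

$$X_A=T\ln[Z(h^A)/Z(h)].$$

**Lemma 2.** *Let $A\subset\Lambda$ be a union of finite components of the complement of $\Gamma$, with $A=\emptyset$ if $t=0$. Let $\Omega$ be the event that $\Gamma$ contains at least $k$ defects and that every collar cube is good, with label $-t$ in $A$ and $t$ elsewhere. Then*

$$
T\ln\mu(\Omega)\le-s^{3/2}k+C\sum_{Q\in\Gamma^*}(1+\varepsilon_Q)+X_A. \tag{10}
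$$

*Proof.* Let $S_r$ be the set of sites at sup-distance $r$ from $\Gamma$. The shells $S_1,\dots,S_\ell$ lie in the collar, which contains at most $26w|\Gamma|$ minority sites. Hence some $r<\ell$ has at most $|\Gamma|$ minority sites in $S_r\cup S_{r+1}$.

Fix such an $r$, and fix the label, or absence of label, of each cube in $\Gamma$. There are at most $\ell\,4^{|\Gamma|}\le e^{C|\Gamma|/T}$ choices, so it suffices to prove (10) for each one.

Let $U$ be the set of sites of $\Lambda$ within distance $r$ of $\Gamma$, and put $W_Q=U\cap Q$. Let $\zeta$ be the configuration outside $U$. Let $\mathcal H_{\rm out}(\zeta)$ collect the terms of $\mathcal H$ that involve no site of $U$.

We first bound the weight of the event from above. For each collar cube $Q$, define $P^Q$ to equal $P$ on $W_Q$ and the label of $Q$ on $Q\setminus W_Q$. For $Q\in\Gamma$, let $P^Q=P$. Let $f$ count the faces in $\Gamma$ that separate opposite stable labels. Each such face carries energy at least $2(\ell^2-2w)\ge\ell^2$. Dropping the other bonds that join $U$ to its complement or join different cubes within $U$ gives

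$$
\mathcal H(P)\ge\mathcal H_{\rm out}(\zeta)+\sum_{Q\in\Gamma^*,\,Q\subset\Lambda}\mathcal H_{W_Q}(P^Q)+f\ell^2-12|\Gamma|. \tag{11}
$$

The last term accounts for bonds created in the $P^Q$, each of which ends at a minority site of $S_r$. At fixed $\zeta$, the sum over spins in $U$ is now bounded cube by cube by Lemma 1.

We next bound $Z(h^A)$ from below. Reverse $\zeta$ in $A$ together with the field. This preserves $\mathcal H_{\rm out}$, because every bond leaving $A$ has an end in $U$. The new exterior equals $t$ next to $U$, except at no more than $|\Gamma|$ sites.

Fill $U$ as follows. Set host sites to $t$, set each non-isolated dopant to a minimizer of its on-site potential $v_i$, and sum over the isolated dopants with (7). Each non-isolated dopant and each exceptional exterior site changes the energy by at most $C$. The term in $b$ adds an error of at most $|b|N_Q\le1+\varepsilon_Q$ per cube. Distinct $\zeta$ give distinct configurations, so

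$$
Z(h^A)\ge\sum_\zeta\exp\Big\{-\frac1T\Big[\mathcal H_{\rm out}(\zeta)+\sum_QF'_{W_Q}(t)+C\sum_{Q\in\Gamma^*}(1+\varepsilon_Q)\Big]\Big\}. \tag{12}
$$

Here $\zeta$ runs over the exteriors compatible with the event, and $F'$ is computed with $h^A$.

Finally, compare (11) and Lemma 1 with (12). Since $g_m(-h,D)=g_{-m}(h,D)$, the $F$ terms of the collar cancel exactly. Up to an error $C(1+\varepsilon_Q)$, a cube of $\Gamma$ inside $\Lambda$ has the following excess free energy over $F_Q(t)$:

- zero, if its label is stable;
- $|\lambda|\ell^3\ge s^{3/2}$, if its label is unstable;
- at least $cs^{8/3}-Cs^2\ge s^{3/2}$, if it has no label.

Every remaining defect borders one of the $f$ faces, and each face supplies $\ell^2\ge2s^{3/2}$ for its two cubes. This proves (10). ∎

### Fluctuations of the disorder

Let $Q_0$ be the cube at the origin. We say that $\Gamma$ *encloses* $Q_0$ if $Q_0$ lies in $\Gamma$ or in a finite component of its complement. Let $\mathcal A_k$ consist of all unions of finite components of the complement of $\Gamma$, as $\Gamma$ ranges over connected sets of $k$ cubes enclosing $Q_0$.

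**Lemma 3.** *(a) For every finite $\Gamma$, the inequality*

$$\sum_{Q\in\Gamma^*}(1+\varepsilon_Q)\le s^{4/3}|\Gamma^*|$$

*fails with probability at most $e^{-s^{1/3}|\Gamma|/2}$.*

*(b) Uniformly in $\Lambda$, with probability at least $1-Ce^{-cs^{2/3}}$, we have $|X_A|\le s^{4/3}k$ for all $k$ and all $A\in\mathcal A_k$.*

*Proof.* (a) A cell contains exactly $y\ge2$ dopants with probability at most $(2/s)^y/y!$. It contains a dopant within $2w$ of its outside with probability at most $C/s^2$. Its contribution $Y$ to $Y_Q$ thus satisfies $\mathbb Ee^Y\le1+C/s^2$. There are $s^3$ independent cells, so $\mathbb Ee^{Y_Q}\le e^{Cs}$.

The other three terms of $\varepsilon_Q$ are absolute values of sums of independent, centered, bounded variables with total variance at most $Cs^2$. Hölder's inequality then gives $\mathbb Ee^{\varepsilon_Q/s}\le C$. The $\varepsilon_Q$ are independent, and Markov's inequality proves (a).

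(b) Let $B$ be a finite set of cubes containing $N_B$ dopants. Condition on all the disorder except the signs of the fields in $B$. Then $X_B$ has mean zero, because it changes sign when all these fields are reversed.

Reversing one field changes $T\ln Z$ by at most 12, as one sees by also reversing that spin. It therefore changes $X_B$ by at most 24. The bounded-differences inequality bounds the conditional mean of $e^{\theta X_B}$ by $e^{72\theta^2N_B}$. Averaging over the binomial variable $N_B$ gives $\mathbb Ee^{\theta X_B}\le e^{C\theta^2s^2|B|}$ for $|\theta|\le1/10$.

By symmetry of the fields, $X_B-X_{B'}$ has the law of $X_{B\triangle B'}$. Consequently, if $|B\triangle B'|\le V$ and $u\le s^2V$,

$$
\Pr(|X_B-X_{B'}|>u)\le2e^{-cu^2/(s^2V)}. \tag{13}
$$

Take $A\in\mathcal A_k$, with its set $\Gamma$. It has at most $6k$ boundary faces, each shared with a cube of $\Gamma$, so $|A|\le Ck^{3/2}$. Group the cubes into dyadic *blocks* of side $2^j$, and let $A_j$ be the union of the blocks more than half filled by $A$. Then $A_0=A$, and $A_{j_*}=\emptyset$ for some $j_*$, depending only on $k$, with $4^{j_*}\le Ck$.

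Applying (S2) in each block gives $|A\triangle A_j|\le C2^jk$. Now consider two blocks separated by a boundary face of $A_j$. By (S2), their union contains at least $c4^j$ boundary faces of $A$, so one of the two blocks meets $\Gamma$. In particular, $A_j$ is bounded by at most $q_j=\lceil Ck4^{-j}\rceil$ block faces.

To count the possible $A_j$ for $j\le j_*$, use larger dyadic blocks of side $4^j$. Since $\Gamma$ is connected, it meets a connected set of at most $q_j$ of them, for a suitable $C$. This set lies within distance $k$ of $Q_0$ and can be chosen in at most $Ck^3C^{q_j}$ ways. It offers at most $6\cdot8^jq_j$ candidate faces, and $A_j$ is determined by a choice of at most $q_j$ of these. Since $k\le4^jq_j$ and $q_j\le Ck4^{-j}$, the number of possible $A_j$ is at most

$$\exp[C(j+1)k4^{-j}].$$

Apply (13) to every possible pair $(A_j,A_{j+1})$, with $V=C2^jk$ and $u_j=s^{4/3}k/[2(j+1)^2]$. The probability that some increment exceeds $u_j$ is at most

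$$
2\exp\left[C(j+1)k4^{-j}-cs^{2/3}k2^{-j}(j+1)^{-4}\right]\le2e^{-cs^{2/3}k^{1/3}}.
$$

Here we used that $(j+1)^52^{-j}$ is bounded and that $2^j\le C\sqrt k$. Since $\sum_ju_j\le s^{4/3}k$, summing over $j<j_*$ and over $k$ proves (b). ∎

### The polar phase

Let $\lambda>0$. Suppose $Q_0$ is not a good cube with label $+1$. Good cubes that touch have equal labels, so $Q_0$ is enclosed by a connected component of bad cubes. Let $\Gamma$ be the outermost such component, and put $k=|\Gamma|$. It contains at least $k/27$ defects.

By (S3), the collar of $\Gamma$ has a constant label in each component of the complement. This label is $+1$ in the infinite component. The finite components lie in $\Lambda$, and we let $A$ be the union of those with label $-1$. For given $k$, there are at most $C^k$ pairs $(\Gamma,A)$.

Outside a disorder event of probability $Ce^{-cs^{1/3}}$, both bounds of Lemma 3 hold for all these pairs. Lemma 2 then bounds the Gibbs probability of each pair by

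$$
\exp\left[-\left(s^{3/2}/27-Cs^{4/3}\right)k/T\right]\le e^{-s^{3/2}k/(30T)}.
$$

Summing over pairs, $Q_0$ has label $+1$ with averaged probability at least $1-Ce^{-cs^{1/3}}$. Let $\Lambda\uparrow\mathbb Z^3$ and use translation covariance to obtain

$$
\mathbb E\langle P_i\rangle^+\ge1-2w/\ell^3-Ce^{-cs^{1/3}}\ge1-\sqrt x.
$$

The statement for $\langle\cdot\rangle^-$ follows by symmetry. The correlation bound follows from $P_iP_j\ge P_i+P_j-1$. This proves part (i) of the theorem.

### The nonpolar phase

Let $\lambda<0$, and take two independent samples $P,P'$ in the same disorder. A *cluster* is a connected component of the cubes that are bad in at least one sample.

If $\Gamma$ is a finite union of clusters, its collar is good in both samples, and one sample has at least $|\Gamma|/54$ defects in $\Gamma$. With zero boundary conditions, Lemmas 2 and 3(a) give the disorder-averaged bound

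$$
\Pr(\Gamma\text{ is a union of clusters})\le e^{-cs^{1/3}|\Gamma|}. \tag{14}
$$

We now exclude infinite clusters when $P$ and $P'$ are drawn from $\langle\cdot\rangle^+$ and $\langle\cdot\rangle^-$. Restrict both samples to a box of $L^3$ cubes and extend them by zero. Changing the boundary condition multiplies probabilities by at most $e^{C\ell^2L^2/T}$, so (14) holds with this prefactor.

Let $\Gamma_\partial$ be the union of the clusters that meet or touch the outermost layer of cubes in the box. Together with that layer it is connected, so it has at most $C^{k+L^2}$ possible shapes of size $k$. Hence

$$\Pr(|\Gamma_\partial|=k)\le e^{C\ell^2L^2/T}\,C^{k+L^2}e^{-cs^{1/3}k}.$$

The mean size of $\Gamma_\partial$ is therefore $O(L^2)$ at fixed $x$ and $T$. Any cube inside that layer which belongs to an infinite cluster of the original samples lies in $\Gamma_\partial$. By translation invariance, the probability that a given cube belongs to an infinite cluster is $O(1/L)$, and hence zero.

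Suppose a cube $Q$ is good in both samples. The 27 cubes centered on $Q$ then contain at most $54w<\ell$ sites with $P_i\ne P_i'$. A path of disagreement that visits $Q$ cannot leave these cubes. An infinite path would thus require an infinite cluster. Uniqueness follows from (S4) and (S1), and symmetry gives $\mathbb E\langle P_i\rangle=0$.

The unique state is the limit of states with zero boundary conditions, so (14) holds in infinite volume. The connected correlation equals $\frac12\langle(P_i-P_i')(P_j-P_j')\rangle$. Exchanging the samples on the finite disagreement component of $i$ preserves their joint law. It reverses the sign of this product unless $j$ lies in that component.

The correlation is therefore at most twice the probability of a disagreement path from $i$ to $j$. If $\|i-j\|_\infty\ge3\ell$, such a path puts $i$ in a cluster of at least $\|i-j\|_\infty/\ell$ cubes. Summing (14) with (S3) and using $\ell\le\xi$ proves part (ii).

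### Low-temperature expansion

Let $K=3+D$ and $\varphi_T(y)=T\ln[1+2e^{-K/T}\cosh(y/T)]$. Then $g_0=-\varphi_T(h)$ and $g_1=3-\varphi_T(h+6)$, so

$$
\Psi(T)=\mathbb E[\varphi_T(h+6)-\varphi_T(h)]-3 .
$$

Uniformly in $y$,

$$
\varphi_T(y)=(|y|-K)_++T\ln\left(1+e^{-\left||y|-K\right|/T}\right)+O(Te^{-K/T}).
$$

The first term, symmetrized in $h$, gives $\Psi(0)$ in (4). The second has peaks of width $T$ at $y=\pm K$. Since $\int_{\mathbb R}\ln(1+e^{-|u|})\,du=\pi^2/6$, dominated convergence shows that it contributes

$$\frac{\pi^2T^2}{6}\left[\rho(K-6)+\rho(K+6)-2\rho(K)\right]+o(T^2).$$

This proves (3). For a Gaussian, $\kappa=2\rho(K)[e^{-18/\sigma^2}\cosh(6K/\sigma^2)-1]$, which gives (6).

With the value of $\Delta$ chosen in the corollary, $|b|\le4x$ and

$$
\lambda=\frac{\pi^2\kappa x}{6}\left[T^2(1+o(1))-T_*^2\right]
$$

uniformly for $T\le T_x$. Since $T_*^2\ge x^{1/35}\gg x^{1/32}$, the theorem gives statements (i) and (ii).

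For (iii), write

$$2\Psi(0)+6=\mathbb E\left[(6-|h-K|)_++(6-|h+K|)_+\right].$$

The bracket is at most 6. Equality holds only at $h=\pm K$ if $D>0$, and only for $|h|\le3$ if $D=0$. A continuous density with $\kappa\ne0$ cannot be supported on these sets, so $\Psi(0)<0$. Thus $b\ge|\Psi(0)|x/2$ for small $x$. Applying the theorem with $h=D=0$ shows that the clean host is polar for all $0<T\le T_x$. ∎
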